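\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphateo}{Theorem}
\renewcommand{\thealphateo}{\Alph{alphateo}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Push}{\operatorname{Push}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wn}{\operatorname{wn}}

\title{Free quotients of monodromy kernels\\ for strata of translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Giannini showed that the kernels of the topological monodromy maps of $\cH^{nh}(4)$, $\cH(3,1)$ and $\cH^{even}(6)$ contain a free group of rank $2$. We prove that the first two kernels surject onto a free group of infinite rank, and so are not finitely generated, and that the third surjects onto a free group of rank $2$. We also prove that the monodromy has infinite kernel, even after projectivization, for each of the sixteen non-hyperelliptic nonvarying components. This adds thirteen components, in genus $3$, $4$ and $5$, to the three known examples. Both results rest on a relation of non-zero exponent sum among the six Dehn twists of an $E_6$ configuration.
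\end{abstract}

\section*{Introduction}

A loop in a stratum of translation surfaces determines a mapping class of the underlying surface, punctured at the zeros. The kernel of this monodromy is the fundamental group of a component of the stratum of marked surfaces. It is trivial for many strata in high genus, and only a few strata are known for which it is not. In this article we show that, for $\cH^{nh}(4)$ and $\cH(3,1)$, the kernel has every countable group as a quotient, and we find thirteen further components with infinite kernel.

\textbf{Monodromy maps.} Let $\mu=(m_1,\dots,m_n)$ be a partition of $2g-2$ into positive integers. The stratum $\cH(\mu)$ parameterizes pairs $(X,\omega)$, where $X$ is a Riemann surface of genus $g$ and $\omega$ is a holomorphic $1$-form with zeros of orders $m_i$. Let $\cC$ be a connected component and put $\PP\cC=\cC/\CC^*$. Remembering only $X$ and the zeros of $\omega$ gives the topological monodromy maps
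$$\rho_{\cC}:\pi_1^{orb}(\cC)\to\Mod_{g,n},\qquad \rho_{\PP\cC}:\pi_1^{orb}(\PP\cC)\to\Mod_{g,n}.$$
The loop that rotates $\omega$ always lies in $\ker\rho_\cC$, so the group of interest is
$$K(\cC)=\ker\rho_{\PP\cC}.$$
We have $\ker\rho_\cC\cong\ZZ\times K(\cC)$ by Lemma \ref{split}. In particular, every quotient of $K(\cC)$ is a quotient of $\ker\rho_\cC$.

\textbf{Earlier work.} Calderon--Salter identified the image of the monodromy for non-hyperelliptic components of genus at least $5$ \cite{CS}. Salter proved that $K(\cC)$ is trivial when $\mu$ has sufficiently many simple zeros, which requires $g\geq7$ \cite{SalterLow}. Chen--Huang--Qiu--Yu used this in one of their disproofs of the Kontsevich--Zorich conjecture \cite{CHQY}.

In the other direction, Wajnryb found a non-trivial element of the Artin group $A(E_6)$ that acts trivially on the associated surface \cite{Wajnryb}. Starting from this element and from the work of Looijenga--Mondello \cite{LM}, Giannini proved that the kernels for $\cH^{nh}(4)$ and $\cH(3,1)$ contain the free group $F_2$ \cite{G1}, and later did the same for $\cH^{even}(6)$ \cite{G2}. To our knowledge these are the only components for which $K(\cC)$ was known to be non-trivial; see the accounts in \cite{SalterLow} and \cite{CY}.

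\textbf{Free quotients.} Our first result strengthens both of Giannini's theorems.

\begin{alphateo}\label{A}
\leavevmode
\begin{enumerate}
\item If $\cC$ is $\cH^{nh}(4)$ or $\cH(3,1)$, then $K(\cC)$ surjects onto the free group of countably infinite rank. In particular, $K(\cC)$ and $\ker\rho_\cC$ have abelianizations of infinite rank and are not finitely generated.
\item The group $K(\cH^{even}(6))$ surjects onto $F_2$.
\end{enumerate}
\end{alphateo}

A surjection onto a free group splits, so the existence of free subgroups follows. The proof uses neither Wajnryb's element nor acylindrical hyperbolicity.

\textbf{Nonvarying components.} A component is \emph{nonvarying} if all its Teichm\"uller curves have the same sum of Lyapunov exponents. By the work of Chen--M\"oller \cite{CM}, Yu--Zuo \cite{YZ} and Chen \cite{Chen2}, the non-hyperelliptic nonvarying components are the following sixteen:
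\begin{equation}\label{list}
\begin{array}{ll}
g=3: & \cH^{nh}(4),\ \cH(3,1),\ \cH^{odd}(2,2),\ \cH(2,1,1);\\[3pt]
g=4: & \cH^{even}(6),\ \cH^{odd}(6),\ \cH(5,1),\ \cH^{even}(4,2),\ \cH^{odd}(4,2),\\
     & \cH^{nh}(3,3),\ \cH(3,2,1),\ \cH^{odd}(2,2,2);\\[3pt]
g=5: & \cH^{even}(8),\ \cH^{odd}(8),\ \cH^{odd}(6,2),\ \cH(5,3).
\end{array}
\end{equation}

\begin{alphateo}\label{B}
For every component $\cC$ in \eqref{list}, the group $K(\cC)$ surjects onto $\ZZ$. In particular, $\rho_{\PP\cC}$ has infinite kernel.
\end{alphateo}

We do not know whether the thirteen new kernels contain $F_2$, or whether $K(\cH^{even}(6))$ is finitely generated.

\textbf{Geometric homomorphisms.} Consider simple closed curves on a surface, any two of which meet at most once, with intersection graph $\Gamma$. Sending the standard generators of the Artin group $A(\Gamma)$ to the Dehn twists about these curves defines a \emph{geometric homomorphism} to the mapping class group. Let $\deg:A(\Gamma)\to\ZZ$ send each standard generator to $1$. Wajnryb's element is a braid relator in two conjugates of a generator, so it has degree zero. Theorems \ref{A} and \ref{B} are deduced from a relation of a different kind. Below, $\Mod_3^1$ is the mapping class group of a genus $3$ surface with one boundary component.

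\begin{alphateo}\label{C}
The kernel of the geometric homomorphism $\varphi:A(E_6)\to\Mod_3^1$ contains an element $\theta$ with $\deg\theta\neq0$. Consequently, if $\Gamma$ contains $E_6$ as an induced subgraph, the kernel of any geometric homomorphism of $A(\Gamma)$ surjects onto $\ZZ$ and is not normally generated by Wajnryb's element.
\end{alphateo}

\textbf{Origin of the methods.} Portilla Cuadrado--Salter proved non-injectivity of the monodromy for plane curve singularities of genus at least $7$, other than $A_n$ and $D_n$, by comparing abelianizations \cite{PS}. Theorem \ref{C} makes this strategy available from genus $3$ on. Kuno \cite{Kuno} and Salter \cite{SalterKer} detected monodromy kernels for linear systems through the vanishing of a characteristic class, and Theorem \ref{B} is in the same spirit. The disc-pushing argument of Lemma \ref{push} adapts a technique from \cite{SalterToric,CS}. The free group in the first part of Theorem \ref{A} is a subgroup of the one found by Harris for the family of all smooth plane quartics \cite{Harris}.

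\textbf{Structure of the paper.} Section 1 fixes notation for the $E_6$ configuration, and Section 2 proves Theorem \ref{C}. Section 3 studies cylinder shears in the first homology of a stratum. Theorem \ref{B} is proved in Section 4 and Theorem \ref{A} in Section 5.

\section{The $E_6$ configuration}

An \emph{$E_6$ configuration} on an oriented surface consists of six simple closed curves that meet once, transversally, along the edges of the graph
$$\begin{array}{ccccccccc}
&&&&\gamma_1&&&&\\
&&&&|&&&&\\
\gamma_4&-&\gamma_3&-&\gamma_2&-&\gamma_5&-&\gamma_6
\end{array}$$
and are otherwise disjoint. A regular neighborhood $S$ of their union has genus $3$ and one boundary component. We write $T_i=T_{\gamma_i}$, so that $\varphi:A(E_6)\to\Mod(S)=\Mod_3^1$ sends the generator $a_i$ to $T_i$. Mapping classes fix the boundary pointwise.

\textbf{Auxiliary curves.} For a set of indices $I$, let $S_I$ be a regular neighborhood of $\bigcup_{i\in I}\gamma_i$. The surface $S_{1235}$ is a torus with three boundary components, which $\gamma_1,\gamma_3,\gamma_5$ cut into three pairs of pants. Call the boundary components $b_{13},b_{15},b_{35}$, where $b_{ij}$ bounds a pair of pants with $\gamma_i$ and $\gamma_j$. Put $b=b_{13}$. This curve is isotopic to a boundary component of $S_{123}$. It meets $\gamma_4$ once and misses the other $\gamma_i$.

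The surface $S_{12345}$ is obtained from $S_{1235}$ by attaching a band along $\gamma_4$ from $b_{13}$ to $b_{35}$. Its boundary consists of $b_{15}$ and one more curve $e$. Attaching a band along $\gamma_6$ from $b_{15}$ to $e$ gives $S$. Hence $e$ meets $\gamma_6$ once, and $b_{15}$, $e$, $\partial S$ bound a pair of pants.

Finally, let $c=\partial S_{12}$ and $d=\partial S_{1234}$, and let $c'$ be the boundary of a regular neighborhood of $b\cup\gamma_4$. The curves $c$ and $c'$ bound disjoint one-holed tori in $S_{1234}$, so $c$, $c'$, $d$ bound a pair of pants.

The chain relations and the $D_5$ relation \cite[Proposition 2.12]{LP} read
\begin{equation}\label{rels}
(T_1T_2)^6=T_c,\qquad (T_1T_2T_3T_4)^{10}=T_d,\qquad (T_1T_2T_3T_4T_5)^8=T_eT_{b_{15}}^3.
\end{equation}

\textbf{Hyperelliptic involutions.} We will use the following standard observation twice.

\begin{lemma}\label{nohyp}
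Given an $E_6$ configuration on a closed surface, no hyperelliptic involution commutes with a non-zero power of each of $T_1,\dots,T_6$.
\end{lemma}

\begin{proof}
Such an involution $\iota$ would fix the isotopy class of each $\gamma_i$. Realize the $\gamma_i$ as geodesics of an $\iota$-invariant hyperbolic metric. Since $\iota$ acts as $-1$ on homology, it reverses the non-separating curve $\gamma_2$ and has exactly two fixed points on it. The curves $\gamma_1,\gamma_3,\gamma_5$ are distinguished by their intersections with $\gamma_4$ and $\gamma_6$, so these three geodesics are disjoint. Each meets $\gamma_2$ in a single point, which $\iota$ must fix. This is a contradiction.
\end{proof}

\section{A relation of non-zero degree}

In this section we prove Theorem \ref{C}. Let $N=\varphi(\ker\deg)$, a normal subgroup of $\varphi(A(E_6))$. We show that $T_{c'}$ lies in $N$, and that a product of six conjugates of $T_cT_{c'}^{-1}$ is a power of $T_d$.

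\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{push} below, $T_{c'}=\varphi(a)$ for some $a\in A(E_6)$ of degree zero. By Lemma \ref{six} and \eqref{rels}, there are $h_1,\dots,h_6\in A(E_6)$ and $m\in\ZZ$ such that
$$\theta=\Big(\prod_{j=1}^6h_j\,(a_1a_2)^6a^{-1}\,h_j^{-1}\Big)(a_1a_2a_3a_4)^{-10m}$$
lies in $\ker\varphi$. Its degree is $72-40m$, which is not zero.

If $\Gamma$ contains $E_6$ as an induced subgraph, then the six corresponding curves have a regular neighborhood homeomorphic to $S$. So the image of $\theta$ in $A(\Gamma)$ lies in the kernel of the geometric homomorphism. Thus $\deg$ is non-zero on this kernel, while it vanishes on the normal closure of Wajnryb's element.
\end{proof}

\begin{lemma}\label{push}
The twist $T_{c'}$ lies in $N$.
\end{lemma}

\begin{proof}
Cut $S$ along $b$. This creates two boundary components $b_+$ and $b_-$, where $b_+$ is the one on the side of $S_{1235}$. Cap $b_+$ with a disc centered at a point $o$. The resulting surface $S'$ has genus $2$ and boundary $b_-\cup\partial S$.

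Pushing $o$ along a loop $x\in\pi_1(S',o)$ gives a mapping class of $(S',o)$. It lifts to the cut surface uniquely up to powers of $T_{b_+}$, and so determines a coset $\Push(x)$ of $\langle T_b\rangle$ in the centralizer of $T_b$ in $\Mod(S)$. If $x$ is simple and $x',x''$ are its two push-offs, then $\Push(x)=T_{x'}T_{x''}^{-1}\langle T_b\rangle$; see \cite[Section 4.2]{FM}. The set
$$\Pi=\{x\in\pi_1(S',o)\mid \Push(x)\cap N\neq\emptyset\}$$
is a subgroup. It is invariant under $T_2$, $T_5$, $T_6$ and $T_eT_{b_{15}}^3$, because these are supported away from $b$ and lie in $\varphi(A(E_6))$, which normalizes $N$.

\emph{Step 1: generators of $\pi_1(S',o)$.} In $S'$ the curves $\gamma_1$ and $\gamma_3$ bound an annulus containing $o$. Let $t_1$ be its core through $o$, and put $(t_2,t_3,t_4,t_5)=(\gamma_2,\gamma_5,\gamma_6,e)$. Consecutive curves $t_i$ meet once and the others are disjoint. Let $\ell_1=t_1$. Inductively, let $\ell_{i+1}$ be the loop that follows $\ell_i$ to its only intersection with $t_{i+1}$, goes once around $t_{i+1}$, and returns the way it came. With suitable orientations,
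\begin{equation}\label{step}
T_{t_{i+1}}(\ell_i)=\ell_{i+1}\ell_i\qquad(1\leq i\leq4).
\end{equation}

Let $F\subset S'$ be the union of $S_{12356}$ and the capping disc. It is a regular neighborhood of $t_1\cup\dots\cup t_4$, so $\pi_1(F,o)=\langle\ell_1,\dots,\ell_4\rangle$, and it contains $b_{15}$. Its complement is a pair of pants with boundary $\partial F\cup b_-\cup\partial S$, which $e$ crosses in one arc. In $H_1(S')$ we have $[e]=\pm[b_{15}]\pm[\partial S]\notin H_1(F)$. Hence this arc is essential and separates $b_-$ from $\partial S$. It follows that $S'$ deformation retracts onto $t_1\cup\dots\cup t_5$, and that $\ell_1,\dots,\ell_5$ generate $\pi_1(S',o)$.

\emph{Step 2: $\Pi=\pi_1(S',o)$.} The coset $\Push(\ell_1)$ contains $(T_1T_3^{-1})^{\pm1}\in N$, so $\ell_1\in\Pi$. By \eqref{step} and invariance under $T_2,T_5,T_6$, we get $\ell_2,\ell_3,\ell_4\in\Pi$. Since $b_{15}\subset F$, we have $T_{b_{15}}^{-3}(\ell_4)\in\pi_1(F,o)\subset\Pi$. Applying $T_eT_{b_{15}}^3$ gives $T_e(\ell_4)\in\Pi$, and then $\ell_5\in\Pi$ by \eqref{step}.

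\emph{Step 3: conclusion.} In the cut surface, $\gamma_4$ becomes an arc from $b_+$ to $b_-$. The simple loop that follows this arc from $o$ and encircles $b_-$ has push-offs $c'$ and $b_-$. By Step 2, $T_{c'}T_b^j\in N$ for some $j\in\ZZ$.

It remains to see that $j=0$. The $\gamma_i$ form a basis of $H_1(S;\ZZ)$, so $S$ carries a nowhere vanishing vector field whose winding number function satisfies $\wn(\gamma_i)=0$ for all $i$. Recall from \cite{HJ} that
$$\wn(T_y(x))=\wn(x)+\langle x,y\rangle\wn(y),$$
where $\langle\cdot,\cdot\rangle$ is the algebraic intersection number with a suitable sign. So $\wn$ is preserved by every $T_i$, and also by $T_{c'}$ because $c'$ is null-homologous. It is therefore preserved by $T_b^j$. The Poincar\'e--Hopf theorem, applied to the pair of pants bounded by $\gamma_1,\gamma_3,b$, gives $\wn(b)=\pm1$. Hence $0=\wn(T_b^j(\gamma_4))=\pm j$.
\end{proof}

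\begin{lemma}\label{six}
There are $f_1,\dots,f_6\in\langle T_1,\dots,T_4\rangle$ and $m\in\ZZ$ such that
$$\prod_{j=1}^6f_j\,T_cT_{c'}^{-1}\,f_j^{-1}=T_d^m.$$
\end{lemma}

\begin{proof}
We work in $R=S_{1234}$. Collapse $d=\partial R$ to a marked point $p$ of a closed genus $2$ surface $\Sigma_2$. The induced map $\Mod(R)\to\Mod(\Sigma_2,p)$ has kernel $\langle T_d\rangle$. It sends $T_cT_{c'}^{-1}$ to the point-push along $s^{\pm1}$, where $s$ is the simple loop at $p$ that goes around $c$ inside the pair of pants bounded by $c,c',d$. Let $O\subset\pi_1(\Sigma_2,p)$ be the orbit of $s$ under $B=\langle T_1,\dots,T_4\rangle$. It suffices to find six elements of $O$ whose product is trivial.

View $R$ as the double cover of a disc branched at the points $1,\dots,5$ of the real line, with $\gamma_i$ the preimage of $[i,i+1]$ and $T_i$ the lift of the half twist about this segment. Choose standard loops $x_1,\dots,x_5$ around the branch points, based at the top of the disc, whose product $\xi=x_1\cdots x_5$ is the boundary. Then $\pi_1(R)$ is the subgroup of words of even length in $\langle x_1,\dots,x_5\mid x_i^2\rangle$, and $\pi_1(\Sigma_2,p)$ is the subgroup of words of even length in
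$$G=\langle x_1,\dots,x_5\mid x_i^2=1,\ \xi^2=1\rangle.$$
The group $B$ acts through the Artin action of the braid group.

The curve $c$ is the preimage of the circle around $1,2,3$, and $b$ is one of the two lifts of the circle around $1,2,3,4$. The straight arc from the base point to the first circle crosses the second once and misses $[4,5]$. So one of its two lifts misses $b\cup\gamma_4$. Take the initial point of that lift as the base point of $R$. With a suitable orientation, we then have $s=(x_1x_2x_3)^2$.

Call a tuple $(y_1,\dots,y_5)\in G^5$ \emph{admissible} if it is the image of $(x_1,\dots,x_5)$ under an element of $B$. Its entries are involutions, their product is $\xi$, and $(y_1y_2y_3)^2\in O$. Admissibility is preserved by the Hurwitz move, which replaces two adjacent entries $(y,y')$ with $(y',y'yy')$. Moving $y_3,y_4,y_5$ to the front in this way shows that also $(y_3y_4y_5)^2\in O$. Moving $y_3$ to the front, and then moving the other four entries past it, gives an admissible tuple
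$$\tau(y_1,\dots,y_5)=(y_3y_1y_3,\ y_3y_2y_3,\ y_4,\ y_5,\ \xi y_3\xi).$$

For $i\geq0$, let $D_i$ be the product of the first two entries of $\tau^i(x_1,\dots,x_5)$. Fix $i$ and write this tuple as $(y_1,\dots,y_5)$. Then $y_3y_4y_5=D_i^{-1}\xi$, and
$$D_{i+1}=y_3D_iy_3,\qquad D_{i+3}=(y_3y_4y_5)^{-1}D_i\,(y_3y_4y_5)=\xi D_i\xi.$$
Since $\xi^2=1$, we have $D_{i+6}=D_i$. Moreover,
$$D_iD_{i+1}=(y_1y_2y_3)^2\in O,\qquad D_i^{-1}D_{i+3}^{-1}=(y_3y_4y_5)^2\in O.$$
Using the first expression for $i=0,4,2$ and the second for $i=1,5,3$, we obtain six elements of $O$ with
\[
(D_0D_1)(D_1^{-1}D_4^{-1})(D_4D_5)(D_5^{-1}D_2^{-1})(D_2D_3)(D_3^{-1}D_0^{-1})=1.\qedhere
\]
\end{proof}

\section{Cylinder shears and the homology of strata}

Throughout this section $\cC$ is a non-hyperelliptic component of $\cH(\mu)$ in genus $g\geq3$. We write $r\in\pi_1^{orb}(\cC)$ for the rotation loop $t\mapsto(X,e^{2\pi it}\omega)$.

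\subsection{Marked strata}

Let $\widetilde\cC$ be a connected component of the space of surfaces in $\cC$ with a marking, taken up to isotopy relative to the zeros. It is a manifold on which $\CC^*$ acts freely, and it maps to the Teichm\"uller space $\cT_{g,n}$. By covering theory,
$$\pi_1(\widetilde\cC)=\ker\rho_\cC,\qquad\pi_1(\PP\widetilde\cC)=K(\cC),$$
and the stabilizer of $\widetilde\cC$ in $\Mod_{g,n}$ is the image of $\rho_\cC$.

Fix a marked point $p$, at which the differentials in $\widetilde\cC$ vanish to order $m$. Since $\cT_{g,n}$ is contractible, we can choose a non-zero tangent vector $v$ at $p$ depending continuously on the point of $\cT_{g,n}$. Define $u:\widetilde\cC\to\CC^*$ by evaluating the leading term of $\omega$ at $p$ on $v^{\otimes(m+1)}$.

\begin{lemma}\label{split}
We have $\ker\rho_\cC=\langle r\rangle\times\ker u_*$, where $\langle r\rangle\cong\ZZ$ and $\ker u_*\cong K(\cC)$.
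\end{lemma}

\begin{proof}
The map $u$ is $\CC^*$-equivariant, so it trivializes the principal bundle $\widetilde\cC\to\PP\widetilde\cC$.
\end{proof}

\subsection{Cylinder shears}

Let $\gamma$ be a closed geodesic on $(X,\omega)\in\cC$ that avoids the zeros. Cut along $\gamma$ and reglue with a twist that grows from zero to the length of $\gamma$. This gives a loop in $\cC$, the \emph{shear} along $\gamma$. We orient it so that its monodromy is $T_\gamma$. It leaves a neighborhood of the zeros unchanged.

\begin{lemma}\label{exist}
Some surface in $\cC$ carries an $E_6$ configuration of closed geodesics avoiding the zeros.
\end{lemma}

\begin{proof}
Apply the Thurston--Veech construction to the $E_6$ configuration, with one unit square for each of the five intersection points. This gives such a surface in $\cH(4)$; it is drawn in \cite[Section 5]{G1}. No surface with such geodesics lies in a hyperelliptic component. Indeed, the monodromy of a hyperelliptic component commutes with a hyperelliptic involution, and the six shears would contradict Lemma \ref{nohyp}.

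Bubbling a handle and breaking up a zero \cite[Section 4]{KZ} can both be performed in an arbitrarily small neighborhood of a zero, so they preserve the six geodesics. Bubbling handles produces surfaces of both spin parities in $\cH(2g-2)$ for every $g\geq4$. Breaking up the zero then produces any partition $\mu$, and preserves the parity when all $m_i$ are even. By \cite[Theorems 1 and 2]{KZ}, a non-hyperelliptic component is determined by $\mu$ and, when all $m_i$ are even, by its parity, which is odd if $g=3$. So every non-hyperelliptic component is reached.
\end{proof}

The next lemma restates the known irreducibility of the horizontal boundary divisor; compare \cite[Section 2.2]{Chen2}.

\begin{lemma}\label{same}
All shears have the same class $\sigma\in H_1(\cC;\QQ)$.
\end{lemma}

\begin{proof}
A closed geodesic $\gamma$ avoiding the zeros has non-zero period, so it is non-separating. Cutting along $\gamma$ and attaching two half-infinite cylinders gives a point of the meromorphic stratum $\cH(\mu,-1,-1)$ in genus $g-1\geq2$. Conversely, given a point of this stratum, we can truncate the two infinite cylinders and glue their ends. The shear is the loop in which the gluing turns once. Hence its free homotopy class depends only on the component of $\cH(\mu,-1,-1)$.

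Boissy classified these components \cite[Theorem 1.2]{Boissy}. The hyperelliptic ones glue to hyperelliptic components of $\cH(\mu)$. If some $m_i$ is odd, there is only one other component. If all $m_i$ are even, there is at most one other component for each parity of the glued surface. So only one component glues to $\cC$.
\end{proof}

\begin{lemma}\label{rot}
The class of $r$ in $H_1(\cC;\QQ)$ is a rational multiple of $\sigma$.
\end{lemma}

\begin{proof}
Rational homology can be computed in the topological space underlying $\cC$. Let $\mathcal O\subset\cC$ be the $\operatorname{SL}_2(\ZZ)$-orbit of a square-tiled surface, a finite set. Put
$$U_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad L_t=\begin{pmatrix}1&0\\-t&1\end{pmatrix}.$$
Let $\alpha$ and $\beta$ be the sums over $Y\in\mathcal O$ of the paths $U_tY$ and $L_tY$, respectively, for $0\leq t\leq1$. These are cycles, because $U_1$ and $L_1$ permute $\mathcal O$.

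Each $Y\in\mathcal O$ is a union of horizontal cylinders with rational moduli. So, for a sufficiently divisible $M$, the path $U_tY$ with $0\leq t\leq M$ is a loop homotopic to a product of shears. The sum of these loops over $Y$ is $M\alpha$. Thus $[\alpha]\in\QQ\sigma$, and in the same way $[\beta]\in\QQ\sigma$.

We have $(U_1L_1)^6=I$, so applying $L_t$ and $U_t$ alternately, six times each, traces a loop in $\operatorname{SL}_2(\RR)$. Along this loop a non-zero vector turns weakly clockwise and its direction is not constant. The loop is therefore homotopic to $k$ turns of $\operatorname{SO}(2)$ for some $k\neq0$. Applying it to every $Y\in\mathcal O$ and summing gives $6[\alpha]+6[\beta]=k|\mathcal O|\,[r]$.
\end{proof}

\section{The kernels of the nonvarying components}

In this section we prove Theorem \ref{B}. Let $\eta\in H^2(\PP\cC;\QQ)$ be the first Chern class of the tautological line bundle, that is, the Euler class of the $\CC^*$-bundle $\cC\to\PP\cC$. The only property of the list \eqref{list} that we need is the following theorem of Chen \cite{Chen1}; see also \cite[Corollary 1.6]{Chen2}.

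\begin{theorem}\label{chen}
If $\cC$ is one of the components in \eqref{list}, then $\eta=0$.
\end{theorem}

Chen proves the vanishing in the rational Picard group. Labeling the zeros amounts to passing to a finite cover, which does not affect the statement.

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{chen} and the Gysin sequence, $[r]\neq0$ in $H_1(\cC;\QQ)$. Lemma \ref{rot} then gives $\sigma\neq0$.

Take the surface of Lemma \ref{exist} as base point. Write the element $\theta$ of Theorem \ref{C} as a word in the $a_i$, and substitute the shear along $\gamma_i$ for $a_i$. This gives a loop $\ell\in\ker\rho_\cC$. By Lemma \ref{same},
$$[\ell]=(\deg\theta)\,\sigma\neq0\quad\text{in }H_1(\cC;\QQ).$$

We claim that $u_*(\ell)=0$. The shears do not change a neighborhood of the zeros. So they carry along a fixed non-zero tangent vector $v_0$ at $p$, on which the leading term of $\omega$ has constant value. They thus define loops in the moduli space of $n$-pointed Riemann surfaces with a non-zero tangent vector at $p$. The fundamental group of this space is the mapping class group in which $p$ is replaced by a boundary component, and the six loops represent $T_1,\dots,T_6$. The subsurface $S$ avoids the zeros and $\varphi(\theta)=1$ in $\Mod(S)$, so $\ell$ is null-homotopic in this moduli space. It remains null-homotopic in the covering space $\cT_{g,n}\times\CC^*$, whose second coordinate along $\ell$ is $v_0/v$. Along $\ell$, the function $u$ is a constant multiple of $(v/v_0)^{m+1}$, and the claim follows.

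By Lemma \ref{split}, the group $K(\cC)\cong\ker u_*$ therefore has infinite image in the abelianization of $\pi_1^{orb}(\cC)$. This abelianization is finitely generated, because $\cC$ is a quasi-projective orbifold. Hence $K(\cC)$ surjects onto $\ZZ$.
\end{proof}

\section{Free quotients for $\cH^{nh}(4)$, $\cH(3,1)$ and $\cH^{even}(6)$}

In this section we prove Theorem \ref{A}. In genus $3$ we show that loops in the marked stratum link infinitely many components of the hyperelliptic locus. In genus $4$ we use the reflection arrangement of $E_8$.

\textbf{The hyperelliptic locus in genus 3.} For a hyperelliptic involution $\iota\in\Mod_3$, let $H_\iota\subset\cT_3$ be its fixed locus. The $H_\iota$ form a locally finite family of disjoint closed complex hypersurfaces, whose union $H$ is the hyperelliptic locus. Harris proved the following \cite{Harris}.

\begin{theorem}\label{harris}
The fundamental group of $\cT_3\setminus H$ is free.
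\end{theorem}

For a loop $\ell$ in $\cT_3\setminus H$, let $\lk_\iota(\ell)$ be the intersection number of $H_\iota$ with a disc bounded by $\ell$. As $\cT_3$ is contractible, this defines a homomorphism $\lk_\iota:\pi_1(\cT_3\setminus H)\to\ZZ$. For a given loop, only finitely many of these numbers are non-zero. For $f\in\Mod_3$ we have
\begin{equation}\label{equiv}
\lk_{f\iota f^{-1}}(f\ell)=\lk_\iota(\ell).
\end{equation}

Let $\cC$ be $\cH^{nh}(4)$ or $\cH(3,1)$. No surface in $\cC$ is hyperelliptic. For $\cH^{nh}(4)$ this holds by the definition of the hyperelliptic component. For $\cH(3,1)$ it holds because canonical divisors on a hyperelliptic curve are pulled back from $\PP^1$. Forgetting the differential and the marked points therefore gives a map $\PP\widetilde\cC\to\cT_3\setminus H$. Let $J\subset\pi_1(\cT_3\setminus H)$ be the image of $K(\cC)$.

\begin{proof}[Proof of Theorem \ref{A}, part 1]
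By Theorem \ref{harris}, $J$ is a countable free group. We must show that it is not finitely generated. Let $I$ be the set of involutions $\iota$ such that $\lk_\iota$ is non-zero on some loop in $\PP\widetilde\cC$, or equivalently on $J$. By Lemma \ref{link} below, $I$ is not empty. The monodromy group preserves $\PP\widetilde\cC$, so by \eqref{equiv} its image in $\Mod_3$ acts on $I$ by conjugation.

If $J$ were finitely generated, then $I$ would be finite. A finite-index subgroup of the monodromy group would then commute with some $\iota\in I$. By Lemma \ref{exist}, the monodromy group contains the twists about an $E_6$ configuration. This contradicts Lemma \ref{nohyp}.
\end{proof}

\begin{lemma}\label{link}
For $\cC=\cH^{nh}(4)$ and for $\cC=\cH(3,1)$, there is a loop $\ell$ in $\PP\widetilde\cC$ with $\sum_\iota\lk_\iota(\ell)\neq0$.
\end{lemma}

\begin{proof}
Consider the versal deformation of the $E_6$ singularity,
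$$f_s(x,y)=y^3+x^4+s_1x^2y+s_2xy+s_3y+s_4x^2+s_5x+s_6,\qquad s\in\CC^6.$$
The projective quartic $X_s$ defined by $f_s$ meets the line at infinity only at the smooth point $p=[0:1:0]$, so it is irreducible. The function $t=x/y$ is a local coordinate at $p$. The form $\omega_s=dx/\partial_yf_s$ is a section of the dualizing sheaf with divisor $4p$. If $s$ is outside the discriminant $D\subset\CC^6$, then $(X_s,\omega_s)\in\cH^{nh}(4)$.

It is classical that $\pi_1(\CC^6\setminus D)=A(E_6)$, that the standard generators are meridians of $D$, and that the monodromy of the family $(X_s,p,\partial/\partial t)$ is $\varphi$; see \cite{Brieskorn,PV,Wajnryb}. Let $\ell$ be a loop representing $\theta$. Since $\varphi(\theta)=1$, it lifts to a loop in $\PP\widetilde\cC$ for $\cC=\cH^{nh}(4)$.

\emph{A family over the sphere.} The loop $\ell$ bounds a disc $B_+$ in $\CC^6$ that meets $D$ transversally, at points where $X_s$ has a single node. It also bounds a disc $B_-$ in the moduli space of smooth genus $3$ curves with a marked point and a non-zero tangent vector, whose fundamental group is $\Mod_3^1$. Gluing gives a family $\mathcal X=\mathcal X_+\cup\mathcal X_-$ of stable curves over the sphere $B_+\cup B_-$, which we orient like $B_+$. The family has a section $P$, and a nowhere zero vertical tangent vector along $P$.

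We evaluate on this sphere two standard identities on the stack $\overline{\mathcal M}_3$ \cite[Chapter 3]{HM}:
$$12\lambda=\kappa+\delta_0+\delta_1,\qquad [\overline{\mathrm{Hyp}}]=9\lambda-\delta_0-3\delta_1.$$
Here $\overline{\mathrm{Hyp}}$ is the closure of the hyperelliptic locus, and $\kappa$ evaluates to $c_1(\omega_{\mathrm{rel}})^2$, where $\omega_{\mathrm{rel}}$ is the relative dualizing sheaf. All fibers are irreducible, so $\delta_1=0$ and $\delta_0=B_+\cdot D=\deg\theta$.

The tangent vector gives $P^2=0$ and $c_1(\omega_{\mathrm{rel}})\cdot P=0$. The class $\nu=c_1(\omega_{\mathrm{rel}})-4[P]$ vanishes on $\mathcal X_+$ because of the forms $\omega_s$. It vanishes on $\mathcal X_-$, which retracts onto a fiber, because it has degree zero on the fibers. A class that vanishes on both pieces has square zero. Hence $\kappa=(\nu+4[P])^2=0$, and
$$\lambda=\tfrac1{12}\deg\theta,\qquad[\overline{\mathrm{Hyp}}]=-\tfrac14\deg\theta\neq0.$$
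The fibers over $B_+$ are canonically embedded, so they do not lie in $\overline{\mathrm{Hyp}}$. The whole intersection therefore comes from $B_-$, which lifts to a disc in $\cT_3$ bounded by $\ell$. We conclude that $\sum_\iota\lk_\iota(\ell)=\pm\frac14\deg\theta\neq0$.

\emph{The stratum $\cH(3,1)$.} Replace $f_s$ with $f_s+\varepsilon x^3y$. For $s$ on the compact loop $\ell$ and $\varepsilon$ small, the quartics remain smooth, and $t$ remains a coordinate on a disc $|t|\leq t_0$ around $p$, with $t_0$ independent of $s$ and $\varepsilon$. The monodromy relative to this disc does not depend on $\varepsilon$, so it is trivial. For $\varepsilon\neq0$ the line at infinity cuts out the canonical divisor $3p+q$, where $q$ is the point $t=-\varepsilon$ of the disc. We obtain a loop in $\PP\cH(3,1)$ with trivial monodromy in $\Mod_{3,2}$. Letting $\varepsilon$ tend to $0$ homotopes its lift in $\cT_3\setminus H$ to a lift of $\ell$. So the sum of its linking numbers is also non-zero.
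\end{proof}

\textbf{The component $\cH^{even}(6)$.} We use the identification $\pi_1^{orb}(\PP\cH^{even}(6))\cong A(E_8)/\langle\Delta\rangle$, under which the monodromy is induced by the geometric homomorphism $A(E_8)\to\Mod_{4,1}$ \cite{G2}. Here the Garside element $\Delta$ generates the center, and maps to $-1$ in the Weyl group $W(E_8)$. The kernel $P(E_8)$ of $A(E_8)\to W(E_8)$ is the fundamental group of the complement $V\subset\CC^8$ of the root hyperplanes \cite{Brieskorn}, and $\Delta^2$ is the loop given by scalar multiplication.

\begin{proof}[Proof of Theorem \ref{A}, part 2]
Let $L$ be the kernel of $A(E_8)\to\Mod_{4,1}$. The eight curves of the $E_8$ configuration form a basis of the first homology of the surface. Modulo $2$, this basis identifies homology with the root lattice and the twists with the simple reflections. Only $\pm1\in W(E_8)$ act trivially on the root lattice modulo $2$ \cite[Ch.~VI, \S4, Exercise 1]{Bourbaki}. Hence $L$ is generated by $\Delta$ and $L_0=L\cap P(E_8)$, and
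$$K(\cH^{even}(6))\cong L_0/\langle\Delta^2\rangle.$$

Regard roots as linear forms on $\CC^8$. If $\alpha$, $\beta$ and $\alpha-\beta$ are roots, then $\alpha/\beta$ maps $V$ to $\CC\setminus\{0,1\}$. The induced map $P(E_8)\to F_2$ kills $\Delta^2$. It is surjective, because $V$ is Zariski open in the complement of these three hyperplanes, which is $(\CC\setminus\{0,1\})\times\CC^*\times\CC^6$. So the image of $L_0$ is normal in $F_2$. A non-trivial normal subgroup of $F_2$ is free and non-abelian, so it suffices to find one pair $\alpha,\beta$ for which the image is non-trivial.

Consider $\theta\in A(E_6)\subset A(E_8)$. It lies in $L$, and even in $L_0$, since the parabolic subgroup $W(E_6)$ fixes a non-zero vector. Let $n_\alpha=n_{-\alpha}$ be the winding number of the root $\alpha$ along $\theta$. The homomorphism $\deg$ is the winding number of the discriminant $\prod_{\alpha>0}\alpha^2$, so
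$$2\sum_{\alpha>0}n_\alpha=\deg\theta\neq0.$$
On the other hand, $\theta$ is represented by a small loop near a general point of the subspace fixed by $W(E_6)$. Thus $n_\alpha=0$ for every root outside $E_6$, and the $n_\alpha$ are not all equal. Since $E_8$ is irreducible, there are non-orthogonal roots $\alpha,\beta$ with $n_\alpha\neq n_\beta$. After changing the sign of $\beta$ if necessary, $\alpha-\beta$ is a root. The function $\alpha/\beta$ has non-zero winding number along $\theta$, so $\theta$ has non-trivial image in $F_2$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Boissy} C. Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. 90 (2015).

\bibitem{Bourbaki} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, 1968.

\bibitem{Brieskorn} E. Brieskorn, \emph{Die Fundamentalgruppe des Raumes der regul\"aren Orbits einer endlichen komplexen Spiegelungsgruppe}, Invent. Math. 12 (1971).

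\bibitem{CS} A. Calderon and N. Salter, \emph{Framed mapping class groups and the monodromy of strata of Abelian differentials}, J. Eur. Math. Soc. 25 (2023).

\bibitem{Chen1} D. Chen, \emph{Nonvarying, affine, and extremal geometry of strata of differentials}, arXiv:2209.05539.

\bibitem{Chen2} D. Chen, \emph{Nonvarying and varying strata of Abelian differentials}, arXiv:2612.17279.

\bibitem{CHQY} D. Chen, J. Huang, Y. Qiu and F. Yu, \emph{Non-asphericity of strata of Abelian differentials: fundamental groups and Smith theory}, arXiv:2612.02401.

\bibitem{CM} D. Chen and M. M\"oller, \emph{Nonvarying sums of Lyapunov exponents of Abelian differentials in low genus}, Geom. Topol. 16 (2012).

\bibitem{CY} D. Chen and F. Yu, \emph{An algebro-geometric perspective on the topology of moduli spaces of differentials}, arXiv:2601.13127.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

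\bibitem{G1} R. Giannini, \emph{Monodromy kernels for strata of translation surfaces}, arXiv:2307.12901.

\bibitem{G2} R. Giannini, \emph{About the even minimal stratum of translation surfaces in genus 4}, arXiv:2412.13936.

\bibitem{HM} J. Harris and I. Morrison, \emph{Moduli of curves}, Springer, 1998.

\bibitem{Harris} R. Harris, \emph{The kernel of the monodromy of the universal family of degree $d$ smooth plane curves}, arXiv:1904.10355.

\bibitem{HJ} S. Humphries and D. Johnson, \emph{A generalization of winding number functions on surfaces}, Proc. London Math. Soc. 58 (1989).

\bibitem{KZ} M. Kontsevich and A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003).

\bibitem{Kuno} Y. Kuno, \emph{The mapping class group and the Meyer function for plane curves}, arXiv:0707.4332.

\bibitem{LP} C. Labru\`ere and L. Paris, \emph{Presentations for the punctured mapping class groups in terms of Artin groups}, Algebr. Geom. Topol. 1 (2001).

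\bibitem{LM} E. Looijenga and G. Mondello, \emph{The fine structure of the moduli space of abelian differentials in genus 3}, Geom. Dedicata 169 (2014).

\bibitem{PV} B. Perron and J.-P. Vannier, \emph{Groupe de monodromie g\'eom\'etrique des singularit\'es simples}, Math. Ann. 306 (1996).

\bibitem{PS} P. Portilla Cuadrado and N. Salter, \emph{Vanishing cycles, plane curve singularities, and framed mapping class groups}, arXiv:2004.01208.

\bibitem{SalterToric} N. Salter, \emph{Monodromy and vanishing cycles in toric surfaces}, arXiv:1710.08042.

\bibitem{SalterKer} N. Salter, \emph{Topological monodromy kernels for fundamental groups of discriminant complements}, arXiv:2410.05195.

\bibitem{SalterLow} N. Salter, \emph{Fundamental groups of strata of abelian differentials of low codimension}, arXiv:2509.25357.

\bibitem{Wajnryb} B. Wajnryb, \emph{Artin groups and geometric monodromy}, Invent. Math. 138 (1999).

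\bibitem{YZ} F. Yu and K. Zuo, \emph{Weierstrass filtration on Teichm\"uller curves and Lyapunov exponents}, J. Mod. Dyn. 7 (2013).

\end{thebibliography}

\end{document}
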